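\documentclass[aip,cha,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimal control of noisy systems that drift through a tipping point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a drifting parameter destroys an attractor in a saddle-node bifurcation, a small perturbation can decide which of the remaining attractors captures the trajectory. Nishikawa and Ott argued, for one-dimensional maps, that a single kick comparable to the noise amplitude $A$ suffices. We determine the least control needed, with matching upper and lower bounds, for maps of any dimension with Gaussian noise and drift rate $\delta$. The least single kick is of order $A^{4/5}+\delta^{2/3}$, which is asymptotically much larger than $A$. A control spread over many iterates needs only amplitude $A^{6/5}+\delta$, which is much smaller than $A$ when $\delta\ll A$. We also derive exact limiting laws for the dependence of the kick on its timing. When noise dominates drift, we show that the least mean control energy is asymptotically $2A^2$ times the relative entropy between the required and the uncontrolled outcome probabilities.
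\end{abstract}

\maketitle

\begin{quotation}
A system that can no longer be kept from tipping may still be guided to the least harmful of its possible new states. This paper asks how gentle such guidance can be when the system is noisy. The outcome is set by the timing with which the system leaves its old state, so the task of the controller is to adjust a clock. An early adjustment is erased by noise, and a late one is expensive. Balancing the two effects shows that one push has to be stronger than the noise, while a sequence of pushes can each be far weaker than it.
\end{quotation}

\section{Introduction}

Ecosystems, power grids, and parts of the climate system can lose their operating state as a parameter slowly changes. If the loss occurs through a saddle-node bifurcation on a fractal basin boundary, the final state is very sensitive to perturbations\cite{TS,NOY}. As in the control of chaos\cite{OGY}, this sensitivity can be put to use. Nishikawa and Ott\cite{NO} proposed selecting the final attractor with one small kick, a procedure they named tipping point control. From simulations of a one-dimensional map and an approximate theory, they concluded that the required kick is comparable to the noise amplitude and is smallest during a window that opens after the bifurcation. They expected similar behavior in higher dimensions.

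Much is known about the passage without control. Its description by Airy functions is classical\cite{Haberman}, and versions for maps\cite{CLT} and noisy flows\cite{BG,PLP} have been studied. Breban, Nusse, and Ott\cite{BNO} used this description on a fractal boundary. They found that the outcome is asymptotically periodic in the inverse drift rate $1/\delta$, and that the effect of noise of amplitude $A$ scales with $A/\delta^{5/6}$. Work on intervention has addressed the prevention of tipping\cite{RKS,BL} and the search for perturbations that lead into a target basin\cite{CKM}. To our knowledge, the least control that selects the outcome of a noisy passage has not been determined.

Here we determine it, in any dimension. The answer is governed by the single length
\begin{equation}
\ell=A^{2/5}+\delta^{1/3}.
\end{equation}
The least kick is of order $\ell^2$. Its ratio to $A$ diverges, so the proportionality proposed in Ref.~\onlinecite{NO} does not persist for small noise. The least amplitude of a sustained control is of order $\ell^3$, which can lie far below the noise. We also compute the shape of the window and the least control energy.

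Two existing ideas enter the proofs. One is control through a phase response curve, familiar from neural oscillators\cite{Erm,MSR}. The other is F\"ollmer's minimum-energy drift\cite{Follmer,Lehec}. The main work is a reduction to a phase variable that holds uniformly over all small feedback controls, which is what makes lower bounds possible.

\section{Formulation of tipping point control}

Let $f_\mu$ be a smooth family of maps of $\mathbb{R}^d$ with $f_0(0)=0$. Suppose that $Df_0(0)$ has a simple eigenvalue $1$ and that its other eigenvalues lie strictly inside the unit circle. Let $w$ and $v$ be left and right eigenvectors for the eigenvalue $1$, with $|w|=w\cdot v=1$. We assume that
\[
a=\tfrac12\,w\cdot D^2f_0(0)(v,v)>0,\qquad b=w\cdot\partial_\mu f_\mu(0)|_{\mu=0}>0 .
\]
A node is then destroyed as $\mu$ increases through $0$. Multiplying lengths by $a$ and $\mu$ by $ab$, we take $a=b=1$. The controlled system is
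\begin{equation}\label{system}
x_{n+1}=f_{\mu_n}(x_n+u_n)+A\xi_n,\qquad \mu_n=(n+t)\delta .
\end{equation}
The $\xi_n$ are independent standard Gaussian vectors, and the offset $t\in[0,1)$ locates the bifurcation between two iterates. The control $u_n$ may be any measurable function of the history of the state up to and including $x_n$.

The trajectory starts at time $n_s=\lfloor\mu_s/\delta\rfloor$ on the node of $f_{\mu_s}$ and is followed until $n_f=\lfloor\mu_f/\delta\rfloor$. Here $\mu_s<0<\mu_f$ are fixed, with $|\mu_s|$ small. Let $U_d$ and $U_u$ be disjoint bounded open sets, away from the origin, that trap the desirable and the undesirable attractors: $f_\mu(\overline{U_i})\subset U_i$ for $\mu_s\le\mu\le\mu_f$. The control \emph{succeeds} if $x_{n_f}\in U_d$. Throughout, $\ell$ is small, $\delta>0$, and
\begin{equation}\label{mild}
A^{1/10}\log(1/\delta)\le1 .
\end{equation}
This excludes only exponentially slow sweeps.

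By the center manifold theorem\cite{Carr}, the map $(x,\mu)\mapsto(f_\mu(x),\mu)$ has a locally invariant $C^5$ surface $x=X_\mu(y)$, with $w\cdot X_\mu(y)=y$, that contains all nearby fixed points. We use the coordinates $y=w\cdot x$ and $\zeta=x-X_\mu(y)$. On the surface the map is
\begin{equation}\label{h}
h_\mu(y)=y+y^2+\mu+O(|y|^3+|y\mu|+\mu^2).
\end{equation}
In a suitable norm, $f_\mu$ multiplies $\|\zeta\|$ by at most a factor $\rho<1$. We fix a small $r>0$, work in the neighborhood $|y|\le2r$, $\|\zeta\|\le r$, $|\mu|\le r^2$, and take $|\mu_s|\le r^2/8$.

At $\mu=0$ the outgoing half of the center manifold carries a Fatou coordinate\cite{Szekeres}, a $C^1$ function with
\begin{equation}\label{fatou}
\Phi(h_0(y))=\Phi(y)+1,\qquad \Phi'(y)=y^{-2}[1+O(y)],\qquad y>0 .
\end{equation}
To construct it, let $c_3$ be the cubic coefficient of $h_0$ and put $\varphi(y)=-1/y+(1-c_3)\log y$. Then $\psi=\varphi\circ h_0-\varphi-1$ is $O(y^2)$, with $\psi'=O(y)$. The preimages $y_j=h_0^{-j}(y)$ satisfy $y_j\asymp(j+1/y)^{-1}$ and $dy_j/dy\asymp y_j^2/y^2$, so $\Phi=\varphi-\sum_{j\ge1}\psi(y_j)$ has both properties.

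Define a curve $\gamma$ by $\gamma(\Phi(y))=X_0(y)$, extended by $\gamma(\theta+1)=f_0(\gamma(\theta))$. The fate of $\gamma(\theta)$ under $f_0$ depends only on the \emph{phase} $\theta$ modulo $1$. Let $G_d$, $G_u$, and $G_r$ be the sets of phases whose orbits enter $U_d$, $U_u$, and the return region
\[
U_r=\{-r<y<0,\ \|\zeta\|<y^2\},
\]
respectively. The region $U_r$ is forward invariant under $f_0$, and its orbits converge to the origin. Thus the $G_i$ are disjoint open subsets of the circle $\mathbb{R}/\mathbb{Z}$.

Our standing assumption is that $G_d$ and $G_u$ are nonempty. This holds in the one-dimensional setting of Ref.~\onlinecite{NO}, where both basins accumulate at the bifurcation point, necessarily from its outgoing side. For the Wada basins considered there, $G_r$ is nonempty too, so a trajectory can pass through the bottleneck repeatedly. Some of our results also assume that almost every phase has one of the three fates:
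\begin{equation}\label{reg}
|G_d|+|G_u|+|G_r|=1,
\end{equation}
where $|\cdot|$ denotes length. We write $q=|G_d|/(|G_d|+|G_u|)$.

\section{Results}

Fix a required success probability $p\in(0,1)$. Let $\|u\|_\alpha=(\sum_n|u_n|^\alpha)^{1/\alpha}$ and $\|u\|_\infty=\max_n|u_n|$. Define $\Gamma_\alpha$ as the infimum of the numbers $B$ such that some control obeying $\|u\|_\alpha\le B$ in every realization succeeds with probability at least $p$. Define $\Gamma_{\rm kick}$ in the same way for controls that act only once, at a time that may depend on the history.

\begin{theorem}[Size of the control]\label{T1}
The following hold for all sufficiently small $\ell$ and all $1\le\alpha\le\infty$, with positive constants independent of $A$, $\delta$, $t$, and $\alpha$.

(a) For every offset, $\Gamma_{\rm kick}\le C\ell^2$ and $\Gamma_\alpha\le C\ell^{3-1/\alpha}$.

(b) If $p>1-|G_u|$, there is an offset for which $\Gamma_{\rm kick}\ge c\ell^2$ and $\Gamma_\alpha\ge c\ell^{3-1/\alpha}$.

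(c) If Eq.~\eqref{reg} holds, $p>q$, and $\delta/A^{6/5}$ is sufficiently small, these lower bounds hold for every offset.
\end{theorem}

The choice of offset in (b) is unavoidable, since without noise some offsets succeed unaided. In the sense of the theorem,
\begin{equation}
\Gamma_{\rm kick}\asymp A^{4/5}+\delta^{2/3},\qquad
\Gamma_2\asymp A+\delta^{5/6},\qquad
\Gamma_\infty\asymp A^{6/5}+\delta .
\end{equation}
The kick-to-noise ratio therefore grows at least like $A^{-1/5}$. This factor changes only about fourfold over three decades of $A$, so it is easy to miss numerically. In contrast, $\Gamma_\infty/A\to0$ whenever $\delta\ll A$.

We next describe the window. Following Ref.~\onlinecite{NO}, let $u_{\min}(n_c)$ be the infimum of the sizes of kicks at time $n_c$ for which the success probability, given the history, is at least $p$. Let $\tau_e=2.3381\ldots$ be the first zero of $\Ai(-\tau)$. In the next theorem, error terms tend to zero in probability as $\ell\to0$.

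\begin{theorem}[Timing of a kick]\label{T2}
(a) Suppose that $A/\delta^{5/6}\to0$ and that the basins share their boundary, in the sense that $\partial G_u\subset\overline{G_d}$. The uncontrolled trajectory exits with phase $\theta_0+o(1)$, where $\theta_0$ is nonrandom. If $\theta_0\in G_u$ and $n_c=\lfloor\tau\delta^{-1/3}\rfloor$ with $\tau<\tau_e$ fixed, then
\begin{equation}\label{weak}
\frac{u_{\min}(n_c)}{\delta^{2/3}}=\frac{\Ai'(-\tau_e)^2}{\Ai(-\tau)^2}\,\dist(\theta_0,G_d)+o(1).
\end{equation}

(b) Suppose that $A/\delta^{5/6}\to\infty$, Eq.~\eqref{reg} holds, and $p>q$. For fixed $s>0$, let $n_c$ be the first time at which $y_n\ge A^{2/5}/s$. With $\mathcal N_s$ a centered Gaussian of variance $s^5/5$, put
\[
P_s(\theta)=\PP(\theta+\mathcal N_s\in G_d)+q\,\PP(\theta+\mathcal N_s\in G_r).
\]
There is a unique $s_*$ with $\max P_{s_*}=p$. If $s>s_*$, then $u_{\min}(n_c)/A^{4/5}\to\infty$ in probability. If $s<s_*$ and $p$ is not a local maximum value of $P_s$, then
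\begin{equation}\label{strong}
\frac{u_{\min}(n_c)}{A^{4/5}}=\frac{\dist(\theta,\{P_s\ge p\})}{s^2}+o(1),
\end{equation}
where $\theta$ is determined by the history and is asymptotically uniform on the circle.
\end{theorem}

The prefactor in Eq.~\eqref{weak} has its minimum, about $1.71$, at $\tau=1.0188\ldots$, the first zero of $\Ai'(-\tau)$. For weak noise the best kick thus comes $1.02\,\delta^{-1/3}$ iterates after the bifurcation. A kick at the bifurcation itself also works, but must be about $2.28$ times larger. For strong noise the window opens sharply when the trajectory reaches $y=A^{2/5}/s_*$. It then closes gradually, since for $\theta\in G_u$ the right side of Eq.~\eqref{strong} grows like $s^{-2}$ as $s\to0$.

Finally, the least mean energy depends on the basin geometry only through the number $q$.

\begin{theorem}[Energy]\label{T3}
Suppose that $\ell\to0$, $A/\delta^{5/6}\to\infty$, Eq.~\eqref{reg} holds, and $p>q$. Over all controls that succeed with probability at least $p$,
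\begin{equation}
\inf\,\EE\sum_n|u_n|^2=[2+o(1)]\,A^2D(p\|q),
\end{equation}
where $D(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.
\end{theorem}

\section{Theory}

The exponents can be anticipated as follows. At a position $y>0$ the trajectory advances by about $y^2$ per iterate, so a kick $u$ shifts its phase by $u/y^2$. About $1/y$ iterates remain, during which noise spreads the phase by $Ay^{-5/2}$. A kick is therefore remembered only if $y\gtrsim A^{2/5}$. The drift, for its part, keeps the speed in the bottleneck from falling below order $\delta^{2/3}$. The best place to act is thus $y\asymp\ell$, where a total displacement $\ell^2$ is needed and $1/\ell$ iterates are available.

We now prove the theorems. Three lemmas reduce the system to its phase, after which each theorem is a problem on the circle.

Let $\|u\|_*$ be the largest sum of $|u_n|$ over $\lceil1/\ell\rceil$ consecutive iterates. H\"older's inequality gives
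\begin{equation}\label{holder}
\|u\|_*\le2\ell^{-1+1/\alpha}\|u\|_\alpha .
\end{equation}
In the lemmas we assume $\|u\|_*\le M\ell^2$ with $M$ fixed. We argue along sequences with $\ell\to0$ and $\delta^{1/3}/\ell\to\kappa\in[0,1]$; every sequence with $\ell\to0$ has such a subsequence. Constants $C$ may depend on $M$, $\kappa$, and other fixed quantities, but not on the control or the offset. Note that $A\le\ell^{5/2}$ and $\delta\le\ell^3$.

Let $\Omega_0$ be the event that $A|\xi_n|\le\ell^{7/3}$ for all $n_s\le n<n_f$. Its complement has probability at most $(C/\delta)\exp(-A^{-2/15}/4)$, which tends to zero by Eq.~\eqref{mild}. Write $\eta_n=w\cdot\xi_n$ and $\chi_n=\|\zeta_n\|+|u_n|+\delta$. Since $w$ is a left eigenvector and $w\cdot\zeta=0$, Taylor's theorem gives
\begin{align}
\|\zeta_{n+1}\|&\le\rho\|\zeta_n\|+C(|u_n|+A|\xi_n|+\delta),\label{zeta}\\
y_{n+1}&=h_{\mu_n}(y_n)+w\cdot u_n+A\eta_n+O\big((|y_n|+|\mu_n|+\chi_n)\chi_n\big),\label{y}
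\end{align}
with constants depending only on $f$. On $\Omega_0$, once $\|\zeta_n\|\le C\ell^2$, iteration of Eq.~\eqref{zeta} shows that
\begin{equation}\label{chi}
\chi_n\le C\ell^{7/3}+\chi_n',\qquad \|\chi'\|_*\le C\ell^2,
\end{equation}
for as long as the trajectory stays in the neighborhood. In particular, this holds from the initial time.

Put $m=\ell^{9/4}+\delta^{2/3}\le2\ell^2$. A \emph{passage} begins either at $n_s$ or at a return to $U_r$ with $-m\le\mu_n\le Cm$. It ends when $y_n\ge r$.

\begin{lemma}\label{L1}
On $\Omega_0$, each passage stays in the neighborhood and ends. During it, $-m\le\mu_n\le Cm$ whenever $y_n\ge0$, and $\|\zeta_n\|\le y_n^2+C\ell^2$.
\end{lemma}

\begin{proof}
In the first passage the bound on $\zeta_n$ follows from Eq.~\eqref{chi}. In a return passage it holds initially. It is preserved while $|\mu_n|\le Cm$, by Eq.~\eqref{zeta} and the inequality $y_{n+1}^2\ge\rho y_n^2-C\ell^2$, which follows from Eq.~\eqref{y} for small $r$.

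To smooth out the control, set $c_n=0$ at the start of the passage and $c_{n+1}=(1-\ell)c_n+w\cdot u_n$. Then $|c_n|\le C\ell^2$. By Eqs.~\eqref{h} and \eqref{y}, the variable $\tilde y_n=y_n-c_n$ satisfies
\begin{equation}\label{comp}
|\tilde y_{n+1}-\tilde y_n-\tilde y_n^2-\mu_n|\le\tfrac1{10}(\tilde y_n^2+|\mu_n|)+C\ell^{7/3}.
\end{equation}
Here $\ell^{7/3}=o(m)$. The resulting upper and lower bounds for $\tilde y_{n+1}$ are increasing functions of $\tilde y_n$, so barriers can be checked at their endpoints.

While $\mu_n\le-m$, we have
\begin{equation}\label{barrier}
-2|\mu_n|^{1/2}\le\tilde y_n\le-\tfrac12|\mu_n|^{1/2}.
\end{equation}
This holds initially. At the upper barrier the increment is negative. At the lower barrier it is at least $2|\mu_n|$, while the barrier moves by at most $2\delta|\mu_n|^{-1/2}\le2|\mu_n|$. In particular $y_n<0$ during this stage.

For $\mu_n\ge-m$, the increment is positive whenever $\tilde y_n\le-2\sqrt m$, so the trajectory cannot leave to the left. For $\mu_n\ge m$, the increment is at least $(\tilde y_n^2+m)/2$, so $\arctan(\tilde y_n/\sqrt m)$ grows by at least $c\sqrt m$ per iterate. The passage thus ends within $C/\sqrt m$ further iterates, during which $\mu_n$ grows by at most $C\delta/\sqrt m\le Cm$.
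\end{proof}

We compare a passage with a noiseless, uncontrolled reference orbit started at a time $n_0$. If $\kappa>0$, we consider only the first passage and take $n_0=n_s$. If $\kappa=0$, we fix $S\ge2$ and let $n_0$ be the first time in the passage at which $y_n\ge\ell/S$. In that case Lemma~\ref{L1} gives
\begin{equation}\label{start}
y_{n_0}=\ell/S+O(\ell^2),\qquad |\mu_{n_0}|\le Cm=o(\ell^2),\qquad\|\zeta_{n_0}\|\le C\ell^2 .
\end{equation}
In both cases let $\bar y_{n_0}=y_{n_0}$ and $\bar y_{n+1}=h_{n\delta}(\bar y_n)$, and let $N$ be the first time at which $\bar y_N\ge\ell^{1/2}$. Define
\[
\lambda_n=h_{n\delta}'(\bar y_n),\qquad
\Lambda_{k,n}=\prod_{j=k}^{n-1}\lambda_j,\qquad
Z_n=\Lambda_{n+1,N}/\bar y_N^2 .
\]
These quantities are known at time $n_0$. The number $Z_n$ will be the phase shift per unit displacement. Its limiting shape is $z(s)=W(s)^2$, where
\begin{equation}\label{W}
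W(s)=\frac{\Ai(\kappa s-\tau_e)}{\kappa\Ai'(-\tau_e)}\quad(\kappa>0),\qquad W(s)=s\quad(\kappa=0).
\end{equation}
We also use the weights $\omega_n=\ell+\max(\bar y_n,0)$ and $\nu_n=\ell+\max(-\bar y_n,0)$, and write $Q_{k,n}=\exp(-\sum_{j=k}^{n-1}\nu_j)\le e^{-\ell(n-k)}$.

\begin{lemma}\label{L2}
For $n_0\le k<n\le N$,
\begin{gather}
\Lambda_{k+1,n}\le C(\omega_n/\omega_k)^2Q_{k,n},\qquad
\sum_{j=n_0}^{n-1}\omega_j^2Q_{j,n}\le C\ell^{1/2},\label{prop}\\
|\mu_k|\le C\nu_k,\qquad \nu_k\le C\ell\,[1+\ell(N-k)].\label{nu}
\end{gather}
Moreover, $\ell^2Z_k-z(\ell(N-k))\to0$ uniformly in $k$. If $\kappa>0$, then $\delta^{1/3}N\to\tau_e$ and $\delta\sum_kZ_k\to1$. If $\kappa=0$, then $\ell(N-n_0)\to S$.
\end{lemma}

\begin{proof}
In the variables $Y=\bar y_n/\ell$ and $T=\ell n$, the reference orbit follows, on bounded sets, an Euler scheme with step $\ell$ and vanishing error for
\[
dY/dT=Y^2+\kappa^3T .
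\]
For $\kappa=0$ we measure $T$ from $n_0$, and the limit starts at $Y=1/S$.

For $\kappa>0$, the proof of Lemma~\ref{L1} applies to the reference orbit, so every subsequential limit obeys the rescaled bounds \eqref{barrier} as $T\to-\infty$. Only one solution does so. Indeed, the difference $\Delta$ of two such solutions is $O(|T|^{1/2})$ and satisfies $\Delta'=(Y_1+Y_2)\Delta$ with $Y_1+Y_2\le-|\kappa^3T|^{1/2}$, which forces $\Delta=0$. That solution is $\kappa\Ai'(-\kappa T)/\Ai(-\kappa T)$. In both cases, therefore, the limit is $Y=W'(s)/W(s)$, where $s$ is the time left before it diverges.

Fix a large $L$ and divide the orbit into three stages.

The early stage, $n\delta\le-L\ell^2$, occurs only if $\kappa>0$. There Eq.~\eqref{barrier} gives $0<\lambda_n\le1-\frac32|\bar y_n|\le1-\nu_n$ and $\omega_n=\ell$.

The middle stage continues until $\bar y_n\ge L\ell$. It has $O(1/\ell)$ iterates, on which $\bar y_n=O(\ell)$ and $\lambda_n=1+2\bar y_n+O(\ell^2)$. Between remaining times $s>s'$, the product of the $\lambda_n$ tends to $\exp(2\int Y\,dT)=W(s)^2/W(s')^2$.

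In the late stage $|n\delta|\le C\ell^2$, with $C$ independent of $L$, and
\[
\bar y_{n+1}-\bar y_n=\bar y_n^2\,[1+O(\bar y_n+L^{-2})],\qquad
\lambda_n=\frac{\bar y_{n+1}^2}{\bar y_n^2}\,[1+O(\bar y_n^2+\ell^2/\bar y_n)].
\]
The first relation shows that this stage has at most $2/(L\ell)$ iterates, with $\sum\bar y_n^2\le C\ell^{1/2}$ and $\sum\ell^2/\bar y_n\le CL^{-2}$. The second then gives
\[
\Lambda_{k,n}=(\bar y_n/\bar y_k)^2\,[1+O(L^{-2}+\ell^{1/2})].
\]

Multiplying the estimates for the three stages, with $L$ fixed, proves Eq.~\eqref{prop}. Equation~\eqref{nu} follows from Eq.~\eqref{barrier} in the early stage and is immediate afterwards.

For $k$ in the middle stage, which ends at a remaining time $s_L$ with $W'(s_L)/W(s_L)=L$, we obtain
\[
\ell^2Z_k=\frac{W(s)^2}{W'(s_L)^2}\,[1+O(L^{-2})+o(1)].
\]
As $L\to\infty$, $s_L\to0$ and $W'(s_L)\to1$. In the late stage both $\ell^2Z_k$ and $z$ are $O(L^{-2})$. In the early stage both are small for large $L$, because Eq.~\eqref{prop} gives
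\begin{equation}\label{Zbound}
0<Z_k\le C\ell^{-2}e^{-\ell(N-k)}.
\end{equation}
This proves the uniform convergence and the limits for $N$. Finally, for $\kappa>0$, dominated convergence gives $\delta\sum Z_k\to\kappa^3\int_0^\infty z\,ds$. This equals $1$, since $x\Ai(x)^2-\Ai'(x)^2$ is a primitive of $\Ai(x)^2$.
\end{proof}

Define the exit phase of the passage, modulo $1$, by
\begin{equation}\label{phase}
\Theta=\theta_0+\sum_{n=n_0}^{N-1}Z_n\,(w\cdot u_n+A\eta_n),\qquad
\theta_0=\Phi(\bar y_N)+t\delta\sum_{n=n_0}^{N-1}Z_n .
\end{equation}
Let $\Theta^{(n)}$ denote $\theta_0$ plus the terms of the first sum with index below $n$. The controller knows $\Theta^{(n)}$ at time $n$, since past noise can be read off from Eq.~\eqref{system}.

\begin{lemma}\label{L3}
Fix compact sets $K_i\subset G_i$ for $i=d,u,r$. There is an event $\Omega_1$, depending only on the reference orbit and the noise from time $n_0$ on, whose probability given the history at $n_0$ is $1-o(1)$ and for which the following holds. On $\Omega_0\cap\Omega_1$, for every control with $\|u\|_*\le M\ell^2$, the control succeeds if $\Theta\in K_d$ and fails if $\Theta\in K_u$, and a new passage begins if $\Theta\in K_r$.
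\end{lemma}

\begin{proof}
Let $e_n=y_n-\bar y_n$ and $I_n=w\cdot u_n+A\eta_n+t\delta$. By Eqs.~\eqref{y} and \eqref{chi},
\begin{equation}\label{err}
|e_{n+1}-\lambda_ne_n-I_n|\le Ce_n^2+C(|y_n|+|\mu_n|+\ell^2)\chi_n .
\end{equation}
The linear response is $\hat e_n=\sum_{k=n_0}^{n-1}\Lambda_{k+1,n}I_k$. By Eq.~\eqref{prop}, the control and the offset contribute at most $C\omega_n^2$ to it. The noise contributes a conditionally Gaussian variable with standard deviation at most $C\omega_n^2A\ell^{-5/2}\le C\omega_n^2$. Let $\Omega_1$ be the event that this noise term is at most $\ell^{-1/10}\omega_n^2$ in absolute value for all $n\le N$. There are $O(\ell^{-3})$ such times, so $\Omega_1$ has conditional probability $1-o(1)$.

We claim that on $\Omega_0\cap\Omega_1$,
\begin{equation}\label{boot}
|e_n|\le2\ell^{-1/10}\omega_n^2,\qquad n_0\le n\le N .
\end{equation}
Suppose this holds before time $n$. Since $\omega_k=O(\ell^{1/2})$, we have $e_k=o(\omega_k)$. Hence $|y_k|+|\mu_k|+\ell^2\le C(\omega_k+\nu_k)$. Also $(\omega_k+\nu_k)/\omega_k^2\le2\nu_k/\ell^2$. Summing Eq.~\eqref{err} with the help of Eqs.~\eqref{chi} and \eqref{prop}, and using the telescoping bound $\sum_k\nu_kQ_{k,n}\le1$, we find
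\begin{equation}\label{rem}
\frac{|e_n-\hat e_n|}{\omega_n^2}\le C\ell^{3/10}+C\ell^{1/3}+\frac{C}{\ell^2}\sum_{k<n}\nu_kQ_{k,n}\chi_k' .
\end{equation}
Grouping the last sum into blocks of $\lceil1/\ell\rceil$ iterates shows that the last term is bounded. This proves Eq.~\eqref{boot} by induction.

For $n=N$, Eq.~\eqref{nu} improves the bound on the last term of Eq.~\eqref{rem} to $C\ell$. Thus $e_N/\bar y_N^2=\sum Z_kI_k+O(\ell^{3/10})$. By Eqs.~\eqref{fatou} and \eqref{boot},
\[
\Phi(y_N)=\Phi(\bar y_N)+\frac{e_N}{\bar y_N^2}\,[1+O(\ell^{2/5})]=\Theta+O(\ell^{3/10}).
\]

From time $N$ to the end of the passage, $y_{n+1}=h_0(y_n)+O(\ell^2)$, so $\Phi(y_{n+1})=\Phi(y_n)+1+O(\ell^2/y_n^2)$. Because $y_{n+1}-y_n\asymp y_n^2$, these errors sum to $O(\ell^2/y_N^3)=O(\ell^{1/2})$. The passage therefore ends at a point $\gamma(\theta)+O(\ell^2)$, where $\theta\in[\Phi(r),\Phi(2r)]$ and $\theta=\Theta+o(1)$ modulo $1$.

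Suppose $\Theta\in K_i$. Then $\theta$ lies in a fixed compact neighborhood of $K_i$ inside $G_i$. By compactness and forward invariance, a fixed iterate of $f_0$ carries all such points $\gamma(\theta)$ into a compact subset of $U_i$. Over these finitely many iterates the noise, the control, and $\mu_n$ are $O(\ell^2)$, so the true trajectory enters $U_i$ as well. For $i=d,u$ it stays there, since the trapping property has a uniform margin. For $i=r$ a new passage begins.
\end{proof}

For $\kappa=0$ we apply Lemma~\ref{L3} to a fixed number $J$ of successive passages, with phases $\Theta_1,\dots,\Theta_J$. We look for passage $j+1$ only if $\Theta_j\in K_r$, and only after the time $N$ of passage $j$. If a passage does not occur or violates Eq.~\eqref{start}, we define its phase and all later ones to be independent and uniform. Let $F_i$ be the event that the first of the $\Theta_j$ outside $K_r$ exists and lies in $K_i$. Apart from an event of probability $o(1)$, $F_d$ implies success and $F_u$ implies failure.

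Suppose that the conditional probabilities of $\Theta_j\in K_i$, given the past, are within $\eps$ of $\pi(K_i)$ for some probability measure $\pi$. Then
\begin{equation}\label{geom}
\PP(F_i)=\pi(K_i)\sum_{j=0}^{J-1}\pi(K_r)^j+O(J^2\eps),\qquad i=d,u .
\end{equation}
We take the $K_i$ to be finite unions of closed arcs.

Without control, $\Theta_j$ is conditionally Gaussian with variance $S^5/5+o(1)$. Its law on the circle tends to the uniform law as $S\to\infty$, whatever its mean. By Eq.~\eqref{Zbound}, a control with $\|u\|_*=o(\ell^2)$ changes $\Theta_j$ by only $o(1)$. Assume Eq.~\eqref{reg}, and choose first the $K_i$ nearly filling the $G_i$, then $J$ large, then $S$ large. The two probabilities in Eq.~\eqref{geom} come arbitrarily close to $q$ and $1-q$. Hence, for $\kappa=0$,
\begin{equation}\label{q}
\|u\|_*=o(\ell^2)\quad\Longrightarrow\quad\PP(\text{success})\to q .
\end{equation}
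The same argument applies conditionally from the start of a return passage.

\begin{proof}[Proof of Theorem~\ref{T1}]
(a) Choose an arc $K_d=[\theta_d-\beta,\theta_d+\beta]\subset G_d$. Choose $s\in(0,1]$ such that a centered Gaussian of variance $s^5/5$ lies in $[-\beta,\beta]$ with probability greater than $p$.

The function $W$ solves $W''=\kappa^2(\kappa s-\tau_e)W$ with $W(0)=0$ and $W'(0)=1$. On $[0,1]$ the coefficient lies in $[-\tau_e,0]$, so Sturm comparison gives $\sin(\sqrt{\tau_e}\,s)/\sqrt{\tau_e}\le W(s)\le s$. Thus $s^2/4\le z(s)\le s^2$ on $[0,1]$, for every $\kappa$.

In the first passage, do nothing until $n_c=N-\lfloor s/\ell\rfloor$. Let $\Delta\in[-\frac12,\frac12]$ equal $\theta_d-\Theta^{(n_c)}$ modulo $1$, and apply either
\begin{equation}\label{controls}
u_{n_c}=\frac{\Delta}{Z_{n_c}}\,w\qquad\text{or}\qquad
u_n=\frac{\Delta}{\sum_{k=n_c}^{N-1}Z_k}\,w\quad(n_c\le n<N).
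\end{equation}
(If $\kappa=0$ and Eq.~\eqref{start} fails, apply no control.) By Lemma~\ref{L2}, the kick has size at most $[2+o(1)]\ell^2/s^2$. The sustained control has amplitude at most $[6+o(1)]\ell^3/s^3$ and lasts at most $1/\ell$ iterates.

In both cases $\Theta-\theta_d$ is a centered Gaussian of variance at most $s^5/5+o(1)$. By Lemma~\ref{L3}, the success probability eventually exceeds $p$. The constant $C=7/s^3$ does not depend on $\kappa$. A failure of (a) with this constant along any sequence would thus contradict what we have shown along a subsequence.

(b) By Eq.~\eqref{holder}, it suffices to bound $\|u\|_*$ from below. If the bound failed, there would be a sequence along which, for every offset, some control with $\|u\|_*=o(\ell^2)$ succeeds with probability at least $p$. Such controls contribute $o(1)$ to $\Theta$. Choose $K_u$ and a compact set $K'$ in its interior with $|K'|>1-p$.

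If $\kappa=0$, take $S$ large. The uncontrolled phase is then nearly uniform, and the failure probability exceeds $1-p$.

If $\kappa>0$, the reference orbit does not depend on $t$, and Lemma~\ref{L2} gives
\[
\Theta=\Phi(\bar y_N)+t+A\sum_n Z_n\eta_n+o(1).
\]
Without the last term, the probability of lying in $K'$ has average $|K'|$ over $t\in[0,1)$. Some offset therefore fails with probability at least $|K'|-o(1)>1-p$. Both cases give a contradiction.

(c) If the bound failed, there would be a sequence with $\kappa=0$, $\|u\|_*=o(\ell^2)$, and success probability at least $p>q$. This contradicts Eq.~\eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Consider kicks with $|u|\le M\ell^2$, where $M$ is arbitrary but fixed. The event $\Omega_0$, and the event $\Omega_1$ of the first passage, do not depend on the kick. Outside a set of histories of probability $o(1)$, they have conditional probability $1-o(1)$ at time $n_c$. Only $w\cdot u$ enters the phase, so the smallest kick producing a given shift is parallel to $w$.

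(a) Here $\kappa=1$, and the noise term in Eq.~\eqref{phase} tends to zero. By Lemma~\ref{L2},
\[
\Theta=\theta_0+\frac{\Ai(-\tau)^2}{\Ai'(-\tau_e)^2}\,\frac{w\cdot u}{\delta^{2/3}}+o(1).
\]
Fix $\eps>0$. Choose a finite subset of $G_d$ that comes within $\eps$ of every point of $G_d$, and let $K_d$ be a compact neighborhood of it in $G_d$. A phase shift of at most $\dist(\theta_0,G_d)+\eps$ then succeeds with probability $1-o(1)$.

Conversely, since $\partial G_u\subset\overline{G_d}$, the distance from $\theta_0$ to the complement of $G_u$ equals $\dist(\theta_0,G_d)$. Let $K_u$ consist of the points at distance at least $\eps$ from that complement. A shift smaller than $\dist(\theta_0,G_d)-2\eps$ leaves $\Theta$ in $K_u$, and so fails, with probability $1-o(1)$. This proves Eq.~\eqref{weak}.

(b) Here $\kappa=0$ and $\ell/A^{2/5}\to1$. Take $S>s$ and put $\theta=\Theta^{(n_c)}$. Equation~\eqref{boot} and the limit $Y=1/s$ of the reference orbit show that $\ell(N-n_c)\to s$ in probability. By Doob's maximal inequality, $\theta$ differs by $o(1)$ from $\Theta^{(N-\lfloor s/\ell\rfloor)}$. The latter is conditionally Gaussian with variance $(S^5-s^5)/5+o(1)$. Letting $S\to\infty$ sufficiently slowly makes $\theta$ asymptotically uniform.

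Given the history at $n_c$, the first exit phase is Gaussian with mean $\theta+s^2w\cdot u/\ell^2+o(1)$ and variance $s^5/5+o(1)$. Later passages are uncontrolled, so by Eq.~\eqref{q} a return leads to success with probability $q+o(1)$. By Lemma~\ref{L3} and Eq.~\eqref{reg}, the conditional success probability is
\begin{equation}\label{cond}
P_s(\theta+s^2\,w\cdot u/\ell^2)+o(1),
\end{equation}
uniformly in $|u|\le M\ell^2$.

The function $P_s$ is the heat evolution of the nonconstant function $\mathbf 1_{G_d}+q\mathbf 1_{G_r}$, whose mean is $q$. Its maximum therefore decreases continuously and strictly from $1$ to $q$, which defines $s_*$. For $s>s_*$, Eq.~\eqref{cond} stays below $p$ for every $M$. For $s<s_*$, if $p$ is not a local maximum value, the sets $\{P_s\ge p\pm\eps\}$ both converge to $\{P_s\ge p\}$ in Hausdorff distance as $\eps\to0$. Equation~\eqref{cond} then gives Eq.~\eqref{strong}.
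\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Again $\kappa=0$. For the lower bound, consider controls that succeed with probability at least $p$ and have mean energy at most $BA^2$, for some fixed $B$. Fix a small $\eps>0$, and switch each control off just before its energy would exceed $BA^2/\eps$. By Markov's inequality this lowers the success probability by at most $\eps$. By Eq.~\eqref{holder}, Lemma~\ref{L3} now applies, so $\PP(F_u^c)\ge p-2\eps$ for small $\ell$.

Put $b_n=w\cdot u_n/A$ during the intervals $[n_0,N)$ of the first $J$ passages, and $b_n=0$ at other times. Define a probability measure by
\[
\frac{d\tilde\PP}{d\PP}=\exp\Big(-\sum_nb_n\eta_n-\frac12\sum_nb_n^2\Big).
\]
The relative entropy of $\PP$ with respect to $\tilde\PP$ is $\frac12\EE\sum b_n^2$. Under $\tilde\PP$, each $\eta_n+b_n$ is standard Gaussian given the history, so the phases have their uncontrolled conditional laws. Choosing $K_i$, $J$, and $S$ as for Eq.~\eqref{q} gives $\tilde\PP(F_u^c)\le q+\eps$. Relative entropy does not increase when one records only whether $F_u$ occurred. Hence
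\[
\frac1{2A^2}\,\EE\sum_n|u_n|^2\ge\frac12\,\EE\sum_nb_n^2\ge D(p-2\eps\,\|\,q+\eps).
\]
Letting $\eps\to0$ proves the lower bound.

For the upper bound we use F\"ollmer's drift\cite{Follmer,Lehec} on the circle. Let $g$ be a smooth positive probability density, and let $g_V$ be its convolution with the wrapped Gaussian kernel $k_V$ of variance $V$. In each of the first $J$ passages, apply
\[
u_n=A^2Z_n\,(\log g_{V_n})'(\Theta^{(n)})\,w,\qquad V_n=A^2\sum_{k=n}^{N-1}Z_k^2,\qquad n_0\le n<N .
\]
This control has amplitude $O(\ell^3)$, so Lemma~\ref{L3} applies. With $V=V_{n_0}\to S^5/5$, the sequence $\Theta^{(n)}$ is the Euler--Maruyama scheme, with steps $A^2Z_n^2=O(\ell)$, for
\[
d\vartheta_\sigma=(\log g_{V-\sigma})'(\vartheta_\sigma)\,d\sigma+d\mathcal B_\sigma,\qquad\vartheta_0=\theta_0,\qquad 0\le\sigma\le V,
\]
where $\mathcal B$ is a Brownian motion. The drift is bounded and Lipschitz in both variables, so the scheme converges in mean square\cite{KP}, uniformly in $\theta_0$.

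The limiting diffusion is the Doob transform of Brownian motion by $g_{V-\sigma}$. Its terminal density is $g(\theta)k_V(\theta-\theta_0)/g_V(\theta_0)$. It\^o's formula for $\log g_{V-\sigma}(\vartheta_\sigma)$ gives
\[
\EE\int_0^V\big[(\log g_{V-\sigma})'(\vartheta_\sigma)\big]^2d\sigma=2\,\EE\log\frac{g(\vartheta_V)}{g_V(\theta_0)} .
\]
The left side is the limit of the mean energy of one passage divided by $A^2$. As $S\to\infty$, the terminal density tends to $g$ and this expression tends to $2\int g\log g$, uniformly in $\theta_0$.

Now take $p'\in(p,1)$. Let $g_*$ equal $p'/q$ on $G_d$, $(1-p')/(1-q)$ on $G_u$, and $1$ on $G_r$. By Eq.~\eqref{reg}, $g_*$ is a probability density with
\[
\int_{G_d}g_*=(1-|G_r|)\,p',\qquad \int g_*\log g_*=(1-|G_r|)\,D(p'\|q).
\]
Approximate $g_*$ in $L^1$ by smooth densities $g$ with the same positive lower and upper bounds. Then choose $K_i$, $J$, and $S$ in that order. By Eq.~\eqref{geom}, $\PP(F_d)$ comes arbitrarily close to $p'$, so the success probability exceeds $p$. The same geometric sum shows that the mean number of controlled passages comes arbitrarily close to $1/(1-|G_r|)$. The mean energy divided by $A^2$ thus comes arbitrarily close to $2D(p'\|q)$. Letting $p'\downarrow p$ completes the proof.
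\end{proof}

\section{Conclusions}

We have determined how much control is needed to choose the outcome of a noisy drift through a saddle-node bifurcation. A single kick must be of order $A^{4/5}+\delta^{2/3}$. It exceeds the noise amplitude because it has to compete with the noise accumulated over the whole remaining passage. The sustained control in Eq.~\eqref{controls} accumulates in the same way, and reaches the optimal amplitude $A^{6/5}+\delta$. When noise dominates, the quantity that is proportional to $A$ is the square root of the control energy.

The results prove two expectations of Ref.~\onlinecite{NO}: there is a window for control, and the method extends to higher dimensions. They also show that a fractal boundary is not essential. It is enough that the outgoing curve meets two basins. The fine structure of the basins affects the constants but not the exponents.

The statements are asymptotic, and they assume Gaussian noise and exact knowledge of the model and the state. We have not identified the best constants in Theorem~\ref{T1}, nor an explicit window in the crossover regime $A\asymp\delta^{5/6}$. For applications, the natural next question is how these costs change when the phase must be estimated from imperfect observations.

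\end{document}
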